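\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\declaretheorem[numberlike=equation]{theorem}
\declaretheorem[numberlike=equation]{lemma}
\declaretheorem[numberlike=equation,style=definition]{example}
\declaretheorem[numberlike=equation,style=definition]{remark}

\newcommand{\umin}{u_{\min}}
\newcommand{\umax}{u_{\max}}

\title{An Elementary Proof That the Optimal\\ Union Probability Interval Is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Boole [{\em Laws of Thought}, 1854] asked how small and how large the
probability of a union of events can be when the probabilities of some of
their intersections are known. Kaski, Mannila, and Mohapatra [{\em ESA} 2026]
proved that both extremes are NP-hard to compute, even for consistent data
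on single events and pairs. Their proof for the minimum relies on the
hardness of fractional coloring, and their proof for the maximum on linear
programming duality, polarity, and the ellipsoid method. This paper proves the
same theorem in about a page, assuming only that graph $3$-coloring is
NP-complete. We (i)~settle the minimum by a counting argument, and
(ii)~show that two extra events turn the minimum into a maximum.
\end{abstract}

\section{Introduction}
\label{sect:introduction}

Let $B_1,\ldots,B_n$ be events, and let $|B|$ denote the probability of an
event $B$. For a nonempty subset $S$ of $[n]=\{1,\ldots,n\}$, put
$B_S=\cap_{i\in S}B_i$. Knowing every $|B_S|$ determines the probability of
the union $B_1\cup\cdots\cup B_n$. Knowing only some of them confines it to
an interval, and the search for the endpoints of this interval began with
Boole~\cite{Boole}.

An {\em instance} of Boole's problem consists of a nonempty family
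$\mathcal{F}$ of nonempty subsets of $[n]$ and a rational vector
$b=(b_S\in[0,1]:S\in\mathcal{F})$; we usually refer to it just as $b$.
A {\em realization} of $b$ is a choice of events in some probability space
with $|B_S|=b_S$ for all $S\in\mathcal{F}$, and $b$ is {\em feasible} if it
has a realization. As Hailperin~\cite{Hailperin} noted, only the
probabilities of the $2^n$ cells of the Venn diagram matter, and these range
over a polytope. For feasible $b$ the union probability therefore attains a
minimum $\umin(b)$ and a maximum $\umax(b)$.

\begin{example}[Two events that cover a third]
\label{exa:cover}
Let $0\leq t\leq\frac12$, and prescribe $|C|=|D|=\frac12$ and
$|B|=|B\cap C|=|B\cap D|=t$. Up to a null set, $B$ lies inside both $C$ and
$D$, so the union has probability $1-|C\cap D|$. To make the union large we
must make the overlap $C\cap D$ small, but the overlap has to contain $B$.
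The optimal interval is $[\frac12,1-t]$.
\end{example}

Our purpose is to give a short proof of the following result.

\begin{restatable}[Main; Kaski, Mannila, and Mohapatra~\cite{KMM}]{theorem}{mainthm}
\label{thm:main}
On feasible instances $(\mathcal{F},b)$, it is NP-hard
\begin{enumerate}
\item to compute the minimum union probability $\umin(b)$, and
\item to compute the maximum union probability $\umax(b)$.
\end{enumerate}
Both statements remain true if every set in $\mathcal{F}$ has at most two
elements.
\end{restatable}

\begin{remark}[Strength of the reductions]
Our reductions are many-one reductions to the questions ``is
$\umin(b)\leq t$?'' and ``is $\umax(b)\geq t$?''. All numerators and
denominators are $O(n)$, so the hardness is strong. The gaps in
\eqref{eq:min-gap} and \eqref{eq:max-gap} below show that it is NP-hard even
to approximate either endpoint within additive error $1/n^2$.
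\end{remark}

The complexity of Boole's problem was raised by Pitowsky~\cite{Pitowsky},
by Boros, Scozzari, Tardella, and Veneziani~\cite{BSTV}, and by Boros and
Lee~\cite{BL}. Deciding feasibility has long been known to be
NP-hard~\cite{KP,Pitowsky}; the point of Theorem~\ref{thm:main} is that the
input is promised to be feasible. The only earlier proof of the full theorem
that we know of is the original one, which we describe as it appears in the
arXiv version of~\cite{KMM}. For the minimum, it reduces from the fractional
chromatic number, citing Lund and Yannakakis~\cite{LY} for the hardness of
that problem. For the maximum, it rewrites the dual of Hailperin's linear
program as optimization over a polyhedron of clique inequalities. It then
passes to the polar and back, using the oracle equivalences of Gr\"otschel,
Lov\'asz, and Schrijver~\cite{GLS}, to obtain a Turing reduction from the
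clique problem.

The instances used for the maximum in~\cite{KMM} happen to prescribe all
pairwise intersections. Theorem~\ref{thm:main} does not ask for this, but our
method can also provide it, for both endpoints. We show this in the appendix,
on which the proof of Theorem~\ref{thm:main} does not depend.

\begin{restatable}[Hardness with all pairs prescribed]{theorem}{allpairs}
\label{thm:all-pairs}
Computing $\umin(b)$ and computing $\umax(b)$ are both NP-hard on feasible
instances in which $\mathcal{F}$ consists of all subsets of $[n]$ with one or
two elements.
\end{restatable}

Here is the idea of the proof of Theorem~\ref{thm:main}. For the minimum, we
introduce one event for each vertex of a graph and each of three colors, and
require conflicting events to be disjoint. The union can be small only if some
outcome lies in many events, and such an outcome is a proper coloring. For the
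maximum, we put the entire union in the role of $B$ in
Example~\ref{exa:cover}. Pushing $C$ and $D$ apart then amounts to minimizing
the union that both must contain. This reduction from the minimum to the
maximum (Lemma~\ref{lem:cover}) replaces all of the polyhedral arguments
of~\cite{KMM}, and is the step that we believe to be new.

\subsection*{Related work}

\paragraph*{Colorings and probabilistic satisfiability.}
Giving the vertices of a graph equal probabilities and its edges probability
zero is the construction of~\cite{KMM} for the minimum. Our instance is that
construction applied to the Cartesian product of the input graph with a
triangle, which lets us avoid fractional colorings. The correspondence between
colorings and independent sets in such a product is classical~\cite{PV}.
To our recollection, encodings of $3$-coloring by vertex--color events also
occur in the early hardness proofs for probabilistic satisfiability and
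feasibility~\cite{GKP,Pitowsky}, and we claim no novelty for the encoding.

\paragraph*{Correlation polyhedra.}
Caprara, Furini, Gentile, Liberti, and Lodi~\cite{CFGLL} prove that the
``relaxed rank'', or gauge, of a matrix promised to lie in the correlation cone
is NP-hard to compute. After scaling, this quantity is $\umin$ with all pairs
prescribed, so the first half of Theorem~\ref{thm:all-pairs} also follows from
their result. In reducing polytope membership to cone membership, they add one
coordinate that, in our language, is an event containing all the others.
Lemma~\ref{lem:cover} uses two such events and leaves their overlap free.

\section{Preliminaries on realizations}
\label{sect:preliminaries}

Deleting the Venn cells of probability zero from a realization changes no
probabilities, and we always assume that this has been done. Thus, for two
events $X,Y$ of a realization, $|X\cap Y|=0$ means that $X$ and $Y$ are
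disjoint, and $|X\cap Y|=|X|$ means that $X\subseteq Y$.

A {\em proper $3$-coloring} of a graph $G$ is a map
$f:V(G)\rightarrow\mathbb{Z}_3$ with $f(v)\neq f(w)$ for every edge $\{v,w\}$.
Deciding whether a given graph has one is NP-complete~\cite{GJS}. This is the
only external result that we use.

\section{Hardness of the two endpoints}
\label{sect:hardness}

We recall the statement and then treat the minimum and the maximum in turn.

\mainthm*

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 1 (minimum)]
Let $G$ be a graph with $k\geq 2$ vertices. Take $n=3k$ events $B_{v,c}$, one
for each vertex $v$ and color $c\in\mathbb{Z}_3$, and let $b$ prescribe
\begin{equation}
\label{eq:coloring}
\begin{aligned}
|B_{v,c}|&=\tfrac{1}{3k}&&\text{for all $v$ and $c$},\\
|B_{v,c}\cap B_{v,d}|&=0&&\text{for all $v$ and $c\neq d$},\\
|B_{v,c}\cap B_{w,c}|&=0&&\text{for all edges $\{v,w\}$ and all $c$}.
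\end{aligned}
\end{equation}
This instance is feasible, since $3k$ disjoint events of equal probability
$\frac{1}{3k}$ realize it. It suffices to show that
\begin{equation}
\label{eq:min-gap}
\umin(b)\leq\tfrac1k\ \text{ if $G$ is $3$-colorable},\qquad
\umin(b)\geq\tfrac1{k-1}\ \text{ otherwise}.
\end{equation}

Suppose that $f$ is a proper $3$-coloring. Take three disjoint events
$A_0,A_1,A_2$ of probability $\frac1{3k}$ each, and put
$B_{v,c}=A_{c+f(v)}$, with indices modulo $3$. These events satisfy
\eqref{eq:coloring}, and their union has probability $\frac1k$.

Suppose that $G$ is not $3$-colorable, and consider any realization, with
union $U$. An outcome lies in at most one of the three events of each vertex.
If it lay in an event $B_{v,f(v)}$ for every vertex $v$, then $f$ would be a
proper $3$-coloring by the last line of \eqref{eq:coloring}. So every outcome
lies in at most $k-1$ events, and $1=\sum_{v,c}|B_{v,c}|\leq(k-1)|U|$.
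\end{proof}

The next lemma converts a minimum into a maximum.

\begin{lemma}[Two covering events]
\label{lem:cover}
Let $(\mathcal{F},b)$ be a feasible instance on $n$ events such that
$\mathcal{F}$ contains all singletons. Let $b'$ be the instance on the events
$B_1,\ldots,B_n,C,D$ that prescribes
\[
|B_S|=\tfrac12 b_S\ \ (S\in\mathcal{F}),\qquad
|C|=|D|=\tfrac12,\qquad
|B_i\cap C|=|B_i\cap D|=\tfrac12 b_{\{i\}}\ \ (i\in[n]).
\]
Then $b'$ is feasible and $\umax(b')=1-\frac12\umin(b)$.
\end{lemma}

\begin{proof}
Take a realization $A_1,\ldots,A_n$ of $b$ whose union $A$ has probability
$\umin(b)$, and toss an independent fair coin. Let $C$ be the event of heads,
let $B_i=A_i\cap C$, and let $D$ be the event that $A$ and $C$ both occur or
both fail. Then $|D|=\frac12$ and $B_i\subseteq C\cap D$, so these events
realize $b'$. Their union misses exactly $A\setminus C$, and hence has
probability $1-\frac12\umin(b)$.

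Conversely, in any realization of $b'$, each $B_i$ lies inside both $C$ and
$D$. Conditioning on $C$ doubles every $|B_S|$ and so gives a realization of
$b$. Hence $|C\cap D|\geq|B_1\cup\cdots\cup B_n|\geq\frac12\umin(b)$. The
union of all $n+2$ events is $C\cup D$, and its probability is
$1-|C\cap D|\leq 1-\frac12\umin(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 2 (maximum)]
Apply Lemma~\ref{lem:cover} to the instance \eqref{eq:coloring}. The resulting
instance $b'$ is feasible, involves only single events and pairs, and is
computable from $G$ in polynomial time. By \eqref{eq:min-gap},
\begin{equation}
\label{eq:max-gap}
\umax(b')\geq 1-\tfrac1{2k}\ \text{ if $G$ is $3$-colorable},\qquad
\umax(b')\leq 1-\tfrac1{2(k-1)}\ \text{ otherwise}.
\end{equation}
Thus the value $\umax(b')$ decides whether $G$ is $3$-colorable.
\end{proof}

\appendix

\section{Omitted proofs}
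\label{sect:proofs}

It remains to prove the variant announced in the introduction.

\allpairs*

\begin{proof}[Proof for the minimum]
Let $(\mathcal{F},b)$ be the instance \eqref{eq:coloring}, with its events
renumbered $1,\ldots,n$. Call a pair $\{i,j\}\notin\mathcal{F}$ {\em free}.
Let $\hat b$ be the instance on $B_1,\ldots,B_n,R$ that prescribes
\[
|R|=1-\frac1n,\qquad
|B_i|=\frac1n,\qquad
|B_i\cap R|=\frac{n-1}{n^2},\qquad
|B_i\cap B_j|=
\begin{cases}
1/n^2&\text{if $\{i,j\}$ is free},\\
0&\text{otherwise}.
\end{cases}
\]
All single events and pairs are now prescribed. By \eqref{eq:min-gap}, it
suffices to show that $\hat b$ is feasible and that
$\umin(\hat b)=1-\frac1n+\frac1n\umin(b)$.

In any realization of $\hat b$, the complement of $R$ has probability
$\frac1n$ and $|B_i\setminus R|=\frac1{n^2}$. Conditioning on this complement
gives a realization of $b$, so the union has probability at least
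$|R|+\frac1n\umin(b)$.

Conversely, let $A_1,\ldots,A_n$ be a realization of $b$ with minimum union
probability. For each free pair put
$r_{ij}=\frac1{n^2}-\frac1n|A_i\cap A_j|\in[0,\frac1{n^2}]$, put $r_{ij}=0$
for the other pairs, and let $r=\sum_{i<j}r_{ij}$. Multiply all probabilities
by $\frac1n$, and adjoin a set $R$ of new outcomes. Each $B_i$ consists of
$A_i$ and some of the new outcomes, as follows:
\begin{itemize}
\item for each pair $\{i,j\}$, an outcome of probability $r_{ij}$ that lies in
$B_i$ and $B_j$ only;
\item for each $i$, an outcome of probability
$\frac{n-1}{n^2}-\sum_{j\neq i}r_{ij}\geq 0$ that lies in $B_i$ only;
\item an outcome of probability $r$ that lies in no $B_i$.
\end{itemize}
Then $|R|=r+(1-\frac1n-2r)+r=1-\frac1n$, and the other prescribed values hold
by construction. The union has probability $|R|+\frac1n\umin(b)$.
\end{proof}

\begin{proof}[Proof for the maximum]
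We adapt Lemma~\ref{lem:cover} by using three pairwise independent events, as
in Bernstein's classical parity example. Let $(\mathcal{F},b)$ be a feasible
instance on $n$ events with all single events and pairs prescribed. Let $b''$
be the instance on $B_1,\ldots,B_n,C,D,P$ that prescribes
\begin{gather*}
|C|=|D|=|P|=\tfrac12,\qquad |C\cap D|=|C\cap P|=|D\cap P|=\tfrac14,\\
|B_S|=\tfrac14b_S\ \ (S\in\mathcal{F}),\qquad
|B_i\cap C|=|B_i\cap D|=\tfrac14b_{\{i\}},\quad |B_i\cap P|=0\ \ (i\in[n]).
\end{gather*}
Again all single events and pairs are prescribed. By the first part, it
suffices to show that $b''$ is feasible and that
$\umax(b'')=1-\frac14\umin(b)$.

Take a realization $A_1,\ldots,A_n$ of $b$ whose union $A$ has probability
$\umin(b)$. Toss two further independent fair coins, and let $C$ and $D$ be
their events of heads. Let $B_i=A_i\cap C\cap D$, and let $P$ be the event
that an even number of $A,C,D$ occur. The events $C,D,P$ have probability
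$\frac12$ and are pairwise independent, and
$B_i\subseteq(C\cap D)\setminus P$. So $b''$ is realized. The union misses
exactly $A\setminus(C\cup D)$, and hence has probability $1-\frac14\umin(b)$.

Conversely, in any realization of $b''$, the event $U=B_1\cup\cdots\cup B_n$
lies inside $(C\cap D)\setminus P$. Conditioning on $C\cap D$ gives a
realization of $b$, so $|U|\geq\frac14\umin(b)$. By inclusion--exclusion, the
union of all the events has probability
\[
|C\cup D\cup P|=\tfrac34+|C\cap D\cap P|
\leq\tfrac34+\tfrac14-|U|\leq 1-\tfrac14\umin(b).\qedhere
\]
\end{proof}

\end{document}
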